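\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\dhat}{\hat\delta}
\newcommand{\Dhat}{\hat\Delta}
\newcommand{\hhat}{\hat h}
\newcommand{\chat}{\hat c}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar\QQ}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Res}{\operatorname{Res}}
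\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adiv}{\widehat{\operatorname{div}}}

\begin{document}

\title[Arithmetic distance and moduli heights]{The arithmetic distance between
morphisms\\ on projective space is generically\\ a moduli height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\dhat(\f,\psi)=\sup|\hhat_\f-\hhat_\psi|$ be the arithmetic distance
between two morphisms $\f,\psi:\PP^N\to\PP^N$ over~$\Qbar$. Kawaguchi and
Silverman compared it with the height of~$\f$, up to an error proportional
to the height of~$\psi$. We find the best constant in each direction of
their comparison. We then remove the error: for $N\ge2$, for all~$\psi$ in
a dense Zariski open set, and for every~$\f$ of given degree, either
$\dhat(\f,\psi)=0$, or $\dhat(\f,\psi)$ is commensurate with the height of
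the pair $(\f,\psi)$ modulo simultaneous conjugation.
\end{abstract}

\maketitle

\section*{Prelude}

Call and Silverman~\cite{CS} attached a canonical height to every polarized
dynamical system, and Zhang~\cite{Zh} extended it from points to
subvarieties. This height remembers a great deal about the map that
produced it. Kawaguchi and Silverman studied maps whose canonical heights
coincide~\cite{KSequal}, and then used the difference of two canonical
heights to say how far apart two maps are~\cite{KS}. On the projective
line there is a companion notion, the Arakelov--Zhang pairing~\cite{PST},
and since the work of DeMarco, Krieger and Ye~\cite{DKY} much effort has
gone into bounding it from below when both maps vary. This paper concerns
the corresponding problem for the Kawaguchi--Silverman distance in higher
dimension.

\section*{Introduction}

Let $\End_d^N$ be the variety of morphisms $\PP^N\to\PP^N$ of degree~$d$.
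Throughout,
\[
  \f\in\End_d^N(\Qbar),\qquad \psi\in\End_e^N(\Qbar),\qquad d,e\ge2.
\]
We write $h$ for the absolute logarithmic Weil height, $h(\f)$ for the
height of the coefficient vector of~$\f$, and
$\hhat_\f=\lim d^{-j}h\circ\f^j$. The \emph{arithmetic distance} is
\[
  \dhat(\f,\psi)=\sup_{P\in\PP^N(\Qbar)}\bigl|\hhat_\f(P)-\hhat_\psi(P)\bigr|.
\]
The main theorem of~\cite{KS} gives $\dhat(\f,\psi)\ll h(\f)+h(\psi)+1$ and
\begin{equation}\label{eqn:KS}
  h(\f)\le(d+1)\binom{N+d}{N}\dhat(\f,\psi)+O\bigl(h(\psi)+1\bigr).
\end{equation}
Our first result supplies the best constants for fixed~$\psi$. Put
\[
  \kappa_d=\frac{(N+1)d^N-1}{d-1}.
\]

\begin{theorem}\label{thm:sharp}
Let $N\ge1$. With implied constants depending only on $N,d,e$,
\begin{align*}
  h(\f)&\le(d+1)\bigl(\dhat(\f,\psi)+\kappa_eh(\psi)\bigr)+O(1),\\
  \dhat(\f,\psi)&\le\kappa_dh(\f)+\kappa_eh(\psi)+O(1).
\end{align*}
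For every fixed~$\psi$, as $\f$ ranges over $\End_d^N(\Qbar)$,
\[
  \limsup_{h(\f)\to\infty}\frac{h(\f)}{\dhat(\f,\psi)}=d+1,
  \qquad
  \liminf_{h(\f)\to\infty}\frac{h(\f)}{\dhat(\f,\psi)}=\frac1{\kappa_d}.
\]
\end{theorem}

Whatever its constants, an estimate like~\eqref{eqn:KS} bounds
$\dhat(\f,\psi)$ from below only when one of the maps is much larger than
the other. One would like the height of~$\psi$ to add to the lower bound
instead of being subtracted from it. There are two evident obstructions.
The distance may vanish, as it does when $\f$ is an iterate of~$\psi$, and
it is unchanged if both maps are conjugated by the same
$f\in\PGL_{N+1}(\Qbar)$. Writing $\f^f=f^{-1}\circ\f\circ f$, we therefore set
\[
  h^*(\psi)=\inf_f h(\psi^f),\qquad
  h^*(\f,\psi)=\inf_f\bigl(h(\f^f)+h(\psi^f)\bigr).
\]
Our principal result says that for general~$\psi$ there are no other
obstructions.

\begin{theorem}\label{thm:main}
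Let $N,e\ge2$. There is a dense, conjugation invariant, Zariski open set
$U\subset\End_e^N$ with the following property. For each $d\ge2$ there are
constants $c_1,\ldots,c_4>0$ such that
\[
  c_1h^*(\f,\psi)-c_2\le\dhat(\f,\psi)\le c_3h^*(\f,\psi)+c_4
\]
for all $\psi\in U(\Qbar)$ and all $\f\in\End_d^N(\Qbar)$ with
$\hhat_\f\ne\hhat_\psi$.
\end{theorem}

No genericity is asked of~$\f$, and $U$ does not depend on~$d$. The
statement is false for $U=\End_e^N$; see Example~\ref{ex:counter}. As a
consequence, one can let~$\psi$ vary in the finiteness theorem
of~\cite{KS}.

\begin{corollary}\label{cor:finite}
Fix $N,d,e\ge2$ and $B>0$. The pairs $(\f,\psi)\in\End_d^N\times U$ that
are defined over number fields of degree at most~$B$ and satisfy
$0<\dhat(\f,\psi)\le B$ lie in finitely many classes under simultaneous
conjugation.
\end{corollary}

The closest earlier results concern $N=1$. For $d=e$, the analogue of
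Theorem~\ref{thm:main} on~$\PP^1$ follows from a recent theorem of Ji and
Yap~\cite[Theorem~1.5]{JY}, which bounds the Arakelov--Zhang pairing from
below, with no additive constant, when one of the maps is not exceptional.
DeMarco and Mavraki~\cite{DM} prove related bigness theorems
on~$(\PP^1)^n$, allowing different degrees. Both papers rest on a rigidity
theorem for equilibrium measures on the Berkovich line. We know of no such
theorem on~$\PP^N$, and our proof uses none.

As in~\cite{JY}, the height of~$\psi$ is reached through its critical
height. For an irreducible hypersurface $Y\subset\PP^N$, let
$\hhat_\psi(Y)$ be Zhang's normalized canonical height, and let
\[
  \chat(\psi)=\min\bigl\{\hhat_\psi(Y):
  \text{$Y$ is a component of the critical set of~$\psi$}\bigr\}.
\]
We call~$\psi$ \emph{mildly ramified} if some iterate~$\psi^l$ has local
multiplicity less than~$e^l$ at every point.

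\begin{theorem}\label{thm:crit}
Given $N\ge1$, $d,e\ge2$ and $\epsilon>0$, there is a constant~$C$ such that
\[
  \chat(\psi)\le C\dhat(\f,\psi)+\epsilon\bigl(h^*(\psi)+1\bigr)
\]
whenever $\psi$ is mildly ramified and $\hhat_\f\ne\hhat_\psi$.
\end{theorem}

Theorem~\ref{thm:main} follows from this and from the theorem of Gauthier,
Taflin and Vigny~\cite{GTV} that the critical height is generically a
moduli height. (For $N=1$ the latter is due to Ingram~\cite{Incrit}.)

Theorem~\ref{thm:crit} is proved one family of pairs at a time. A local
argument shows that, at some place, the difference of the Green functions
of~$\f$ and~$\psi$ is not constant on the fibers of some iterate~$\psi^k$.
Since $\PP^N$ is simply connected, this difference is moved by an inertia
element in the Galois closure of~$\psi^k$. We thus obtain two different
nef adelic line bundles, in the sense of Yuan and Zhang~\cite{YZ}, that
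agree along a divisor lying over the critical set. The main step uses the
arithmetic Hodge index theorem to show that such a divisor has small
height.

\section{The best constants for $h(\f)$ and $\dhat(\f)$}\label{sec:sharp}

We denote homogeneous lifts of $\f,\psi$ by $\Phi,\Psi$. At a place~$v$ of
a field of definition~$K$, let $\|\cdot\|_v$ be the sup norm and let
\[
  G_{\Phi,v}(X)=\lim_{j\to\infty}d^{-j}\log\|\Phi^j(X)\|_v,
  \qquad 0\ne X\in\CC_v^{N+1},
\]
be the Green function. It is continuous in $(\Phi,X)$ and satisfies
$G_{\Phi,v}\circ\Phi=dG_{\Phi,v}$. The difference
$g_{\Phi,v}=G_{\Phi,v}-\log\|\cdot\|_v$ is a bounded function
on~$\PP^N(\CC_v)$, which vanishes if $\Phi$ has $v$-integral coefficients
and unit resultant. On $\PP^N(K)$ we have
$\hhat_\f-h=\sum_vn_vg_{\Phi,v}$, with the usual weights~$n_v$.

\begin{definition}
As in~\cite{KS}, we put
\[
  \dhat(\f)=\sup_P\bigl|\hhat_\f(P)-h(P)\bigr|,\qquad
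  \Dhat(\f)=\sup_P\Bigl|\frac1dh\bigl(\f(P)\bigr)-h(P)\Bigr|.
\]
\end{definition}

By~\cite[Proposition~6]{KS},
\begin{equation}\label{eqn:dD}
  (d-1)\dhat(\f)\le d\Dhat(\f)\le(d+1)\dhat(\f).
\end{equation}

\begin{theorem}\label{thm:onemap}
Let $N\ge1$ and $d\ge2$.
\begin{itemize}
\item[(a)] $h(\f)\le d\Dhat(\f)\le(d+1)\dhat(\f)$, and both are equalities
for maps of arbitrarily large height.
\item[(b)] $\dhat(\f)\le\kappa_dh(\f)+O_{N,d}(1)$, and the reverse
inequality holds along a sequence of maps whose heights tend to infinity.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:sharp} follows at once, because
$|\dhat(\f,\psi)-\dhat(\f)|\le\dhat(\psi)$.

\begin{remark}
Part~(a) shows that the quantity $\alpha(N,d)=\limsup h(\f)/\Dhat(\f)$,
for which better bounds are requested in~\cite[Remark~10]{KS}, equals~$d$.
The inequality in~(b) is the standard resultant estimate,
cf.~\cite{Inexp}; our contribution there is its optimality.
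\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:onemap}\textup{(a)}]
Let $\Sigma$ consist of the archimedean places and those at which $\Phi$
does not have integral coefficients and unit resultant. Enlarge~$K$ so
that it is totally complex and the residue fields above~$\Sigma$ have more
than~$d$ elements. For each $v$ above~$\Sigma$ there is a nonzero
$X_v\in K_v^{N+1}$ with
\[
  \|\Phi(X_v)\|_v\ge\|\Phi\|_v\|X_v\|_v^d.
\]
At a complex place this is Cauchy's inequality on the unit torus. At a
finite place it holds because a nonzero form of degree~$d$ takes a nonzero
value over any field with more than~$d$ elements. At all other places,
equality holds for every vector. Weak approximation now gives
\[
  h(\f)\le\sup_{P\in\PP^N(K)}\bigl(h(\f(P))-dh(P)\bigr)\le d\Dhat(\f),
\]
and we apply~\eqref{eqn:dD}. For an integer $a\ge2$, consider
\[
  \f=[a^{-1}x_1^d:a^dx_0^d:x_2^d:\cdots:x_N^d].
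\]
Its canonical height is $h([ax_0:x_1:\cdots:x_N])$, so
$\dhat(\f)\le\log a$, while $h(\f)=(d+1)\log a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onemap}\textup{(b)}]
The Macaulay resultant is an irreducible form of degree $R=(N+1)d^N$ in
the coefficients of~$\Phi$. There are universal identities
$\Res(\Phi)x_i^\rho=\sum_jA_{ij}\Phi_j$, in which $A_{ij}$ has degree
$R-1$ in these coefficients and degree $\rho-d$ in~$x$. Together with the
triangle inequality and the product formula, they give
\[
  -(R-1)h(\f)-O(1)\le h(\f(P))-dh(P)\le h(\f)+O(1).
\]
The inequality in~(b) follows by~\eqref{eqn:dD}.

For the reverse inequality, call a zero $X\ne0$ of a tuple of forms~$\Phi$
\emph{regular} if $X$ and the image of the differential of~$\Phi$ at~$X$
span the whole space. This is an open condition on the variety of pairs
$(\Phi,[X])$ with $\Phi(X)=0$, which is a vector bundle over~$\PP^N$. It
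holds for $(0,x_0^{d-1}x_1,\ldots,x_0^{d-1}x_N)$ at $(1,0,\ldots,0)$. Thus
a general point of the resultant hypersurface has a regular zero. Hence
there is a pencil $\Phi_t$, linear in~$t$, with
\[
  r(t)=\Res(\Phi_t)=c\prod_{i=1}^R(t-t_i),\qquad c\ne0,
\]
where the $t_i$ are distinct and nonzero and each $\Phi_{t_i}$ has a
regular zero~$X_i$. Let all of this be defined over a number field~$K$.
We take $t=j!$ with $j$ large, so $h(\f_t)=\log t+O(1)$.

The map $(X,\lambda)\mapsto\Phi_{t_i}(X)-\lambda X$ is smooth at
$(X_i,0)$. Choose a finite set of places~$\Sigma$, containing the
archimedean ones, outside of which all the data are integral, $c$ and the
$t_i-t_{i'}$ are units, $\|X_i\|_v=1$, and this smoothness persists
modulo~$v$. Suppose that $v\notin\Sigma$ and $|r(t)|_v<1$. Then
$|r(t)|_v=|t-t_i|_v$ for one~$i$, and Hensel's lemma produces
$X\in K_v^{N+1}$ and $\lambda\in K_v$ with
\[
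  \Phi_t(X)=\lambda X,\qquad\|X\|_v=1,\qquad|\lambda|_v\le|r(t)|_v.
\]
The functional equation gives $g_{\Phi_t,v}(X)=\log|\lambda|_v/(d-1)$. At
the remaining places outside~$\Sigma$ we have $g_{\Phi_t,v}=0$. For
$v\in\Sigma$ we have
\[
  (d-1)g_{\Phi_t,v}\le\log^+|t|_v+O(1),\qquad
  \log|r(t)|_v=R\log^+|t|_v+O(1).
\]
So for every~$v$ there is a point of $\PP^N(K_v)$ at which
\[
  (d-1)g_{\Phi_t,v}\le\log|r(t)|_v-(R-1)\log^+|t|_v+O(1),
\]
with no error term outside~$\Sigma$. Weak approximation and the product
formula yield a point $P\in\PP^N(K)$ with
$\hhat_{\f_t}(P)-h(P)\le-\kappa_d\log t+O(1)$.
\end{proof}

\section{Green functions and mild ramification}

Mild ramification is the condition under which Dinh and Sibony~\cite{DS}
prove equidistribution towards the Green current, and the use of symmetric
powers in the next lemma is taken from their paper. The irreducibility
statement is also known; see~\cite{IRS}.

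\begin{lemma}\label{lem:generic}
Let $N\ge2$. All maps in some dense open subset of $\End_e^N$ are mildly
ramified and have irreducible critical set.
\end{lemma}
\begin{proof}
For fixed~$l$ the condition on the multiplicities of~$\psi^l$ is open, by
semicontinuity and the properness of~$\PP^N$. Let $\zeta\ne1$ be an $e$th
root of unity and let $\theta(z)=1+(\zeta-1)z^{-e}$. The critical points
of~$\theta$ are $0$ and~$\infty$, and
$0\mapsto\infty\mapsto1\mapsto\zeta\mapsto\zeta$, so all iterates
of~$\theta$ have multiplicities at most~$e^2$. The iterates of the induced
map on $\operatorname{Sym}^N\PP^1=\PP^N$ therefore have multiplicities at
most $N!\,e^{2N}$, and this map is mildly ramified.

For each $X\ne0$, the Jacobian matrix of~$\Psi$ at~$X$ is a surjective
linear function of~$\Psi$. Since the variety of singular matrices is
normal, so is the universal critical hypersurface, and so is its general
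fiber. A normal hypersurface in~$\PP^N$ is irreducible when $N\ge2$.
\end{proof}

Over~$\CC$, the following proposition is close to the equidistribution
results of~\cite{DS}. We need it at every place, so we give an algebraic
form of the argument.

\begin{proposition}\label{prop:fibers}
Let $\psi$ be mildly ramified and let $v$ be a place. If the function
$u=G_{\Phi,v}-G_{\Psi,v}$ on $\PP^N(\CC_v)$ is constant on every fiber of
every iterate of~$\psi$, then it is constant.
\end{proposition}
\begin{proof}
We drop~$v$ from the notation. Replacing $\psi$ by an iterate, we may
assume that its multiplicities are at most~$m$, where $2\le m<e$. The same
then holds for~$\Psi$ away from the origin. For $x=[X]$ and $0<r<1$, let
$B(x,r)=\{[X']:\|X'-X\|\le r\|X\|\}$. We first find a constant $0<c<1$
such that
\begin{equation}\label{eqn:Loj}
  \psi\bigl(B(x,r)\bigr)\supset B\bigl(\psi(x),cr^m\bigr)
  \qquad\text{for all $x$ and $r$.}
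\end{equation}

Let $\ell$ be a linear form with indeterminate coefficients. Counting
preimages with multiplicity, write
\[
  \prod_{\Psi(X')=Y}\bigl(T-\ell(X'-X)\bigr)=\sum_ia_i(X,Y)T^i.
\]
Since $\Psi$ is finite and flat, $a_i$ is a polynomial in~$\ell$ whose
coefficients are polynomials in $X,Y$. The coefficients of
$a_i(X,\Psi(X))$ are homogeneous in~$X$, and the first $i$ for which they
do not all vanish is the multiplicity of~$\Psi$ at~$X$. By the
Nullstellensatz, $\max_{1\le i\le m}\|a_i(X,\Psi(X))\|\gg1$ for $\|X\|=1$.
So if $\|X\|=1$ and $\eta=\|Y-\Psi(X)\|$ is small enough, then
\[
  \|a_0(X,Y)\|\ll\eta,\qquad\|a_i(X,Y)\|\gg1\quad\text{for some $1\le i\le m$.}
\]
Let $\rho$ be the least of the numbers $\|X'-X\|$ and let $\Pi$ be their
product. Each term of~$a_i$ omits $i$ of the factors $\ell(X'-X)$, so
$\rho^i\|a_i\|\ll\Pi$. Also $\Pi\ll\|a_0\|$, by Gauss's lemma or Gelfond's
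inequality. Hence $\rho\ll\eta^{1/m}$, which proves~\eqref{eqn:Loj}.

Now suppose that $u\le b$ on some ball $B(x,r)$. We will show that
$u\le b$ everywhere; since $u$ is continuous, this suffices. Fix~$k$.
By~\eqref{eqn:Loj}, $\psi^k(B(x,r))$ contains $B([Y_0],r_k)$, where
$\|Y_0\|=1$ and $r_k=(cr)^{m^k}$. If $\|Y-Y_0\|\le r_k$, then the
hypothesis on~$u$ shows that \emph{every} $X\in\Psi^{-k}(Y)$ satisfies
\[
  G_\Phi(X)\le b+G_\Psi(X)=b+e^{-k}G_\Psi(Y)\le b+O(e^{-k}).
\]
Let $F$ be a coordinate of~$\Phi^j$, so that
$\log|F|\le d^jG_\Phi+O(1)$. Let $\sigma_i(Y)$ be the $i$th elementary
symmetric function of the values of~$F$ on $\Psi^{-k}(Y)$. It is zero or a
form of degree $id^j/e^k$. The supremum of a polynomial of degree~$n$ on
$\|Y\|\le1$ is at most $(2/r_k)^n$ times its supremum on
$\|Y-Y_0\|\le r_k$. Therefore
\[
  \frac1i\log|\sigma_i(Y)|\le d^j\bigl(b+O(m^k/e^k)\bigr)+O_k(1)
  \qquad\text{for $\|Y\|\le1$,}
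\]
with constants independent of~$j$. Any point of $\PP^N(\CC_v)$ has a
lift~$X$ with $\|\Psi^k(X)\|=1$. For this lift $G_\Psi(X)=O(e^{-k})$, and
the usual bound for the roots of a polynomial gives
$|F(X)|\le2\max_i|\sigma_i(\Psi^k(X))|^{1/i}$. Letting $j\to\infty$, we
obtain $u\le b+O(m^k/e^k)$ everywhere. Finally we let $k\to\infty$.
\end{proof}

\section{Intersection numbers in families}

We use adelic $\QQ$-line bundles on quasi-projective varieties over number
fields~\cite{YZ}. By \emph{nef} we mean what is called strongly nef there,
that is, a limit, in the boundary topology, of nef hermitian $\QQ$-line
bundles on projective models over~$\ZZ$. \emph{Integrable} bundles are
differences of nef ones. Let $V$ have dimension~$m$. We need the following
facts.

\begin{itemize}
\item[(I1)] \cite[\S4.1, \S5.1]{YZ} Any $m+1$ integrable bundles on~$V$ have
an intersection number, the limit of those on the models. It is unchanged
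by shrinking~$V$, and is multiplied by the degree under finite surjective
pullback. It is nonnegative if $m$ of the bundles are nef and the last is
nef or effective.
\item[(I2)] \cite[Theorem~4.1.3, \S4.6]{YZ} Let $V\to S$ be projective and
flat, with geometrically integral fibers of dimension~$r$, over a normal
base of dimension~$n$. Nef bundles $\bar L_0,\ldots,\bar L_r$ on~$V$ have a
nef Deligne pairing $\bar D=\langle\bar L_0,\ldots,\bar L_r\rangle$ on~$S$,
and $h_{\bar D}(s)$ is their absolutely normalized intersection number
on~$V_s$. For integrable $\bar A_i$ on~$S$, omitting pullbacks,
\begin{align*}
 \bar L_0\cdots\bar L_r\cdot\bar A_1\cdots\bar A_n
   &=\bar D\cdot\bar A_1\cdots\bar A_n,\\
 \bar L_1\cdots\bar L_r\cdot\bar A_0\cdots\bar A_n
   &=(L_1\cdots L_r\cdot V_s)\,\bar A_0\cdots\bar A_n.
\end{align*}
\item[(I3)] \cite[Theorem~5.2.2]{YZ} If $\bar A,\bar B$ are nef and
$\bar A^{m+1}>(m+1)\bar A^m\cdot\bar B$, then a positive multiple of
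$\bar A-\bar B$ is effective. In particular $h_{\bar B}\le h_{\bar A}$ on a
dense open set.
\item[(I4)] \cite[Theorem~1.3]{YZHodge} Let $V$ be normal and projective,
let $\bar A_1,\ldots,\bar A_{m-1}$ be nef with each $A_i$ big, and let
$\bar M$ be integrable with $M\cdot A_1\cdots A_{m-1}=0$. Then
$\bar M^2\cdot\bar A_1\cdots\bar A_{m-1}\le0$.
\end{itemize}

We first show that intersection numbers on a divisor are limits of
intersection numbers on the ambient variety.

\begin{lemma}\label{lem:restrict}
Let $Z$ be a prime divisor on a normal variety~$V$ of dimension~$m$, and
fix finitely many nef bundles on~$V$. There are integrable bundles
$\bar F_j$ on a dense open subset of~$V$ such that
\[
  \lim_{j\to\infty}\bar A_1\cdots\bar A_m\cdot\bar F_j
  =(\bar A_1\cdots\bar A_m)|_Z
\]
whenever the $\bar A_i$ are among the given bundles.
\end{lemma}
\begin{proof}
Shrinking $V$ around the generic point of~$Z$, we may assume that the
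bundles are defined on a regular affine model
$\Vcal=\Spec\ZZ[w_1,\ldots,w_r]$, where $w_1=2$ and $w_2=t$ generates the
ideal of the closure of~$Z$.

We work with integrable arithmetic $\QQ$-divisors on projective models,
identified under pullback and ordered by effectivity. Any two have a
minimum and a maximum: one blows up the sum of the two fractional ideals
and takes the minimum or maximum of the Green functions. Put
\[
  \bar E=\max\bigl(0,-\adiv(w_1),\ldots,-\adiv(w_r)\bigr),\qquad
  \bar T=\adiv(t),
\]
and
\[
  \bar F_j=\max(\bar T-j\bar E,0).
\]
The Green function of~$\bar E$ is $g=\log\max(1,|w_1|,\ldots,|w_r|)\ge\log2$,
and $\bar E$ is a boundary divisor for~$\Vcal$. A maximum of principal
divisors is nef, since it is a pullback of $\Ocal(1)$ with its sup metric.
So $\bar E$ and $\bar F_j+j\bar E=\max(\bar T,j\bar E)$ are nef. Note also
that $0\le\bar F_j\le\bar T+\bar E$.

We claim that if $\alpha$ is a product of $m-1$ nef bundles on a model and
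$0\le\bar B\le\bar E$, then
\begin{equation}\label{eqn:uniform}
  |\bar B\cdot\bar F_j\cdot\alpha|\le2\bar E^2\cdot\alpha
  \qquad\text{for all $j\ge1$.}
\end{equation}
Let $\bar B'=\min\bigl(\bar B,(\bar T+\bar E)/j\bigr)\ge0$ and
$\bar X=\bar T-j\bar E$. Then
\[
  0\le j(\bar B-\bar B')\le\max(-\bar X-\bar E,0),\qquad
  \bar F_j=\max(\bar X,0).
\]
On a suitable model, the divisors $B-B'$ and $F_j$ are thus disjoint.
Their Green functions also have disjoint supports, contained in
$\{g_{\bar X}\le-\log2\}$ and $\{g_{\bar X}\ge0\}$. Hence
$(\bar B-\bar B')\cdot\bar F_j\cdot\alpha=0$. As $\bar F_j+j\bar E$ is nef
and $\bar T$ is principal,
\[
  \bar B\cdot\bar F_j\cdot\alpha=\bar B'\cdot\bar F_j\cdot\alpha
  \ge-j\bar B'\cdot\bar E\cdot\alpha
  \ge-(\bar T+\bar E)\cdot\bar E\cdot\alpha=-\bar E^2\cdot\alpha.
\]
The same bound for $\bar E-\bar B$, together with
$\bar E\cdot\bar F_j\cdot\alpha\le\bar E^2\cdot\alpha$,
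gives~\eqref{eqn:uniform}.

Each $\bar A_i$ is a limit of nef bundles $\bar A_{i,k}$ on projective
models of~$\Vcal$, with
$-\epsilon_k\bar E\le\bar A_{i,k'}-\bar A_{i,k}\le\epsilon_k\bar E$ for
$k'\ge k$, where $\epsilon_k\to0$. Changing one factor at a time, we see
from~\eqref{eqn:uniform} that $\bar A_{1,k}\cdots\bar A_{m,k}\cdot\bar F_j$
converges uniformly in~$j$. We may therefore assume that $\bar E$ and the
$\bar A_i$ live on one normal projective model of~$\Vcal$. In that case
\[
  \bar A_1\cdots\bar A_m\cdot\bar F_j
  =(\bar A_1\cdots\bar A_m)|_{F_j'}+\int\max(-\log|t|-jg,0)\,d\mu,
\]
where $\mu=c_1(\bar A_1)\wedge\cdots\wedge c_1(\bar A_m)$ and $F_j'$ is the
pushforward of~$F_j$ to this model. The multiplicity of a prime
divisor~$Y$ in $F_j'$ is $\max(\ord_Yt-j\ord_YE,0)$, so $F_j'$ is the
closure of~$Z$ for large~$j$. The integral tends to~$0$ by dominated
convergence, since $\log|t|$ is $\mu$-integrable.
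\end{proof}

\begin{lemma}\label{lem:hodge}
Let $V$ be normal of dimension $m\ge2$, let $\alpha$ be a product of $m-1$
nef bundles, and put $Q(\bar M,\bar M')=\bar M\cdot\bar M'\cdot\alpha$.
Suppose that $\bar B,\bar M$ are integrable and
\[
  Q(\bar B,\bar B)>0,\qquad Q(\bar M,\bar B)=0,\qquad Q(\bar M,\bar M)\ge0.
\]
Then $Q(\bar M,\,\cdot\,)=0$, and $(\bar M\cdot\alpha)|_Z=0$ for every
prime divisor $Z\subset V$.
\end{lemma}
\begin{proof}
Consider $Q$ on the real vector space spanned by the integrable bundles on
dense open subsets of~$V$. It is not positive definite on any plane.
Indeed, positive definiteness would persist for a rational plane of
bundles on a normal projective model, with the factors of~$\alpha$
replaced by nearby nef bundles that are ample on the generic fiber, and
this contradicts~(I4). So $Q$ is negative semidefinite
on~$\bar B^\perp$. Hence $Q(\bar M,\bar M)=0$, and by Cauchy--Schwarz
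$\bar M$ is orthogonal to $\bar B^\perp$ as well as to~$\bar B$. This is
the first assertion. The second follows from Lemma~\ref{lem:restrict}.
\end{proof}

The last lemma turns the vanishing of one intersection number into a
height inequality. Let $S$ be a variety of dimension $n\ge1$, viewed as a
locally closed subscheme of some $\PP^r_\QQ$. Let $\bar H$ be the
restriction of $\Ocal(1)$ on~$\PP^r_\ZZ$, with the metric
$\|x_i\|=|x_i|/(2\max_j|x_j|)$. It is nef, and $h_{\bar H}=h+\log2$.

\begin{lemma}\label{lem:siu}
Let $\bar D,\bar M$ be nef bundles on~$S$, with $h_{\bar D}(s_1)>0$ for
some $s_1\in S(\Qbar)$.
\begin{itemize}
\item[(a)] $\bar D\cdot\bar H^n>0$. Thus there is a largest integer~$\nu$,
with $1\le\nu\le n+1$, such that $\bar D^\nu\cdot\bar H^{n+1-\nu}>0$.
\item[(b)] Suppose that $\nu=n+1$ or
$\bar M\cdot\bar D^\nu\cdot\bar H^{n-\nu}=0$. There is a constant~$C$ such
that, for every rational $0<t\le1$, we have
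$h_{\bar M}\le C(h_{\bar D}+th_{\bar H})$ on a dense open subset of~$S$
depending on~$t$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Choose integral closed subschemes $Y_0\subset\cdots\subset Y_n=S$ with
$\dim Y_i=i$, where $Y_0$ is the closed point given by~$s_1$. Take a form
over~$\ZZ$ that vanishes on $Y_{i-1}$ but not on~$Y_i$, and multiply it by
a high power of a coordinate that does not vanish on~$Y_i$. We get a
section of some $k\bar H$ of norm at most~$1$. Computing with this section
on nef models of~$\bar D$ and passing to the limit gives
$k(\bar D\cdot\bar H^i)|_{Y_i}\ge(\bar D\cdot\bar H^{i-1})|_{Y_{i-1}}$. Now
use induction on~$i$.

(b) Part~(a), applied to~$\bar H$, gives $\bar H^{n+1}>0$. By~(I3), a
multiple of $c\bar H-\bar M$ is effective for large~$c$, so
$\bar M\cdot\bar D^j\cdot\bar H^{n-j}=0$ for $\nu<j\le n$. By assumption
this also holds for $j=\nu$ if $\nu\le n$. Thus
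\[
  (\bar D+t\bar H)^n\cdot\bar M\ll t^{n+1-\nu}\ll(\bar D+t\bar H)^{n+1}
  \qquad\text{for $0<t\le1$,}
\]
and (I3) applies to $C(\bar D+t\bar H)$ and~$\bar M$, with $C$ independent
of~$t$.
\end{proof}

\section{A comparison theorem for $\chat(\psi)$ and $\dhat(\f,\psi)$}

A family of morphisms $\f:\PP^N_S\to\PP^N_S$ has a nef invariant bundle
$\bar L_\f=\lim d^{-j}(\f^j)^*\overline{\Ocal(1)}$, which satisfies
$\f^*\bar L_\f=d\bar L_\f$ and induces the canonical height on each
fiber~\cite[Theorem~6.1.1]{YZ}. For a single map and an irreducible
hypersurface~$Y$, the height used in the introduction is
\[
  \hhat_\f(Y)=\frac{(\bar L_\f^N)|_Y}{N\deg Y}.
\]
It satisfies $\hhat_\f(\f(Y))=d\hhat_\f(Y)$. If $\ess_\f(Y)$ is the
essential minimum of $\hhat_\f$ on~$Y$, then Zhang's
inequalities~\cite[Theorem~1.10]{Zh} give
$\hhat_\f(Y)\le\ess_\f(Y)\le N\hhat_\f(Y)$. Consequently
\begin{equation}\label{eqn:zhang}
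  \hhat_\psi(Y)\le N\hhat_\f(Y)+\dhat(\f,\psi).
\end{equation}

The following proposition is the key estimate.

\begin{proposition}\label{prop:key}
Let $S_0\subset\End_d^N\times\End_e^N$ be an irreducible closed subvariety
over~$\Qbar$. Suppose that it contains a pair~$s_0$ for which $\psi$ is
mildly ramified and $\hhat_\f\ne\hhat_\psi$. There is a constant~$C$ such
that, for every $\epsilon>0$,
\begin{equation}\label{eqn:key}
  \chat(\psi)\le C\dhat(\f,\psi)+\epsilon\bigl(h(\f)+h(\psi)+1\bigr)
\end{equation}
on a dense open subset of~$S_0$ depending on~$\epsilon$.
\end{proposition}

\begin{proof}
If $S_0$ is a point there is nothing to prove, so let $n=\dim S_0\ge1$.

\emph{Step 1. Choice of an iterate.}
At~$s_0$ there is a place~$v$ for which $u=G_{\Phi,v}-G_{\Psi,v}$ is not
constant. Otherwise $\hhat_\f-\hhat_\psi$ would be constant, and hence
zero, since both heights have minimum~$0$. Fix a corresponding embedding
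$\Qbar\subset\CC_v$, and write $u_s$ for the function attached to
$s\in S_0(\CC_v)$, which is well defined up to a constant. By
Proposition~\ref{prop:fibers} there is a~$k$ such that
\begin{equation}\label{eqn:separate}
  \text{$u_s$ is not constant on some fiber of $\psi_s^k$}
\end{equation}
holds at $s=s_0$. The Green functions and the fibers vary continuously
with~$s$, so~\eqref{eqn:separate} holds on a $v$-adic neighborhood
of~$s_0$. In particular it holds on a Zariski dense subset
of~$S_0(\Qbar)$.

\emph{Step 2. Choice of an inertia element.}
Over the algebraic closure of the function field of~$S_0$, take the
normalized Galois closure
\[
  W\xrightarrow{\;p\;}\PP^N\xrightarrow{\;\psi^k\;}\PP^N,
\]
with group~$\Gamma$. The elements of~$\Gamma$ that fix some prime divisor
of~$W$ pointwise generate~$\Gamma$. Indeed, the quotient of~$W$ by the
subgroup they generate is unramified over~$\PP^N$ in codimension one, so
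it is \'etale by purity of the branch locus, so it is~$\PP^N$.

We spread this out over a smooth, geometrically integral variety~$S$,
defined over a number field, dominant and generically finite over~$S_0$.
After shrinking~$S$, we may assume that $W$ is normal, that
$p:W\to\PP^N_S$ is finite and surjective, say of degree~$q$ on each fiber,
and that $\Gamma$ acts transitively on the geometric fibers of
$\psi^k\circ p$. We may also assume that $W$ and each of the finitely many
divisors fixed by nontrivial elements of~$\Gamma$ are projective and flat
over~$S$, with geometrically integral fibers.

Choose $s_1\in S(\Qbar)$ satisfying~\eqref{eqn:separate}. Then
$u_{s_1}\circ p$ is not $\Gamma$-invariant. Hence there is a
$\gamma\in\Gamma$, fixing one of these divisors~$Z$ pointwise, such that
\begin{equation}\label{eqn:diff}
  u_{s_1}\circ p\circ\gamma-u_{s_1}\circ p
\end{equation}
is not identically zero on $W_{s_1}(\CC_v)$. As it vanishes on $Z_{s_1}$,
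it is not constant. The distinct morphisms $p$ and $p\circ\gamma$ agree
on~$Z$ and have the same composition with~$\psi^k$. So $\psi^k$ is not
\'etale at any point of~$p(Z)$.

On~$W$ and~$S$ we now have the nef bundles
\begin{align*}
  \bar L_1&=p^*\bar L_\f,&
  \bar D&=\langle\bar L_1,\ldots,\bar L_1,\bar L_2\rangle_{W/S},\\
  \bar L_2&=\gamma^*\bar L_1,&
  \bar M&=\langle\bar L_1,\ldots,\bar L_1\rangle_{Z/S},
\end{align*}
with $N$ copies of~$\bar L_1$ in each pairing. Note that
$\bar L_1|_Z=\bar L_2|_Z$.

\emph{Step 3. The heights attached to $\bar D$ and $\bar M$.}
We claim that $h_{\bar D}(s_1)>0$, and that for all $s\in S(\Qbar)$,
\begin{equation}\label{eqn:heights}
  h_{\bar D}(s)\le2q\,\dhat(\f_s,\psi_s),\qquad
  \chat(\psi_s)\le e^k\bigl(h_{\bar M}(s)+\dhat(\f_s,\psi_s)\bigr).
\end{equation}
On~$W_s$ the bundles $L_1,L_2$ are ample and
$\bar L_1^{N+1}=\bar L_2^{N+1}=0$. Preperiodic points are Zariski
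dense~\cite{Fa}, so there is a generic sequence $w_i\in W_s(\Qbar)$ with
$h_{\bar L_1}(w_i)=0$. Yuan's equidistribution theorem~\cite{Yu}, in the
form~\cite[Lemme~6.1]{CLT}, says that for such a sequence
\[
  \lim_{i\to\infty}h_{\bar L_2}(w_i)
  =\frac{(\bar L_1^N\cdot\bar L_2)|_{W_s}}{q}=\frac{h_{\bar D}(s)}q.
\]
The points $p(w_i)$ and $p(\gamma w_i)$ have the same image
under~$\psi_s^k$, so they have the same $\psi_s$-canonical height. Hence
$h_{\bar L_2}(w_i)=\hhat_{\f_s}(p(\gamma w_i))\le2\dhat(\f_s,\psi_s)$,
which gives the first inequality.

Suppose that $h_{\bar D}(s_1)=0$. Then on~$W_{s_1}$ the sequence $w_i$ is
small for both bundles, so Yuan's theorem gives
$c_1(\bar L_1)_v^N=c_1(\bar L_2)_v^N$. Since
$p^*\bar L_\psi=e^{-k}(\psi^k\circ p)^*\bar L_\psi$ is $\gamma$-invariant,
$\bar L_1$ and $\bar L_2$ are two semipositive metrizations of the same
ample $\QQ$-line bundle, and at~$v$ they differ by the
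function~\eqref{eqn:diff}. The Calabi theorem of Yuan and
Zhang~\cite[\S2]{YZHodge} says that two such metrics with the same measure
differ by a constant. This contradicts Step~2.

Finally, $Y=p(Z_s)$ is a component of the critical set of~$\psi_s^k$, so
$\psi_s^j(Y)$ is a component of the critical set of~$\psi_s$ for some
$j<k$. Thus $\chat(\psi_s)\le e^k\hhat_{\psi_s}(Y)$. Since
$N\hhat_{\f_s}(Y)\le h_{\bar M}(s)$, the second inequality follows
from~\eqref{eqn:zhang}.

\emph{Step 4. The Hodge index theorem.}
Let $\bar H$ and $\nu\ge1$ be as in Lemma~\ref{lem:siu}. We claim that
\begin{equation}\label{eqn:vanish}
  \bar M\cdot\bar D^\nu\cdot\bar H^{n-\nu}=0\qquad\text{if $\nu\le n$.}
\end{equation}
On~$W$, which has dimension $N+n$, let $Q$ be the form of
Lemma~\ref{lem:hodge} for
\[
  \alpha=\bar L_1^N\cdot\bar D^{\nu-1}\cdot\bar H^{n-\nu}.
\]
Put $a=\bar D^\nu\cdot\bar H^{n+1-\nu}>0$. By~(I2) and the maximality
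of~$\nu$,
\[
  Q(\bar D,\bar D)=Q(\bar L_2,\bar D)=0,\qquad
  Q(\bar D,\bar H)=qa,\qquad Q(\bar L_2,\bar H)=a.
\]
In particular $\bar B=\bar D+\bar H$ satisfies $Q(\bar B,\bar B)>0$.

On~$\PP^N_S$, an intersection number of $\bar L_\f^i$ with bundles coming
from~$S$ vanishes if $i>N$, because pulling back by~$\f$ multiplies it
both by~$d^i$ and by~$d^N$. Thus
$Q(\bar L_1,\bar L_1)=Q(\bar L_1,\bar B)=0$. Also
\[
  Q(q\bar L_2-\bar D,\bar B)=0,\qquad
  Q(q\bar L_2-\bar D,q\bar L_2-\bar D)=q^2Q(\bar L_2,\bar L_2)\ge0.
\]
So Lemma~\ref{lem:hodge} applies to~$\bar L_1$ and to $q\bar L_2-\bar D$.
Using $\bar L_1|_Z=\bar L_2|_Z$, we obtain
\[
  (\bar D\cdot\alpha)|_Z=q(\bar L_2\cdot\alpha)|_Z
  =q(\bar L_1\cdot\alpha)|_Z=0.
\]
By~(I2) for $Z\to S$, this is~\eqref{eqn:vanish}.

\emph{Step 5. Conclusion.}
Lemma~\ref{lem:siu}(b) and~\eqref{eqn:heights} give a constant~$C$ such
that, for every rational $0<t\le1$,
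\[
  \chat(\psi_s)\le C\bigl(\dhat(\f_s,\psi_s)+th_{\bar H}(s)\bigr)
\]
on a dense open subset of~$S$. Since $S\to S_0$ is generically finite, we
have $h_{\bar H}(s)\ll h(\f_s)+h(\psi_s)+1$ on a dense open set. It remains
to take $t$ small, and to note that the image of a dense open subset
of~$S$ contains a dense open subset of~$S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix $\epsilon>0$ and let $\mathcal P$ be the set of pairs satisfying the
hypotheses of the theorem. Let $T\subset\End_d^N\times\End_e^N$ be minimal
among the closed sets for which~\eqref{eqn:key} holds on
$\mathcal P\smallsetminus T$ with some constant~$C$. By minimality every
component of~$T$ meets~$\mathcal P$, and then Proposition~\ref{prop:key}
allows us to remove a dense open part of that component. So $T$ is empty.

By Theorem~\ref{thm:sharp} we may delete $h(\f)$ from~\eqref{eqn:key},
after adjusting $\epsilon$ and~$C$. The set~$\mathcal P$ and the functions
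$\chat$ and $\dhat$ are invariant under simultaneous conjugation, so we may
then replace $h(\psi)$ by~$h^*(\psi)$.
\end{proof}

\section{Moduli heights and finiteness}

The quotient $M_e^N=\End_e^N/\PGL_{N+1}$ exists as a variety, and all
stabilizers are finite~\cite{Le}. Let $h_M\ge0$ be a Weil height for an
ample bundle on a projective model of~$M_e^N$. Gauthier, Taflin and
Vigny~\cite[Theorem~A]{GTV} prove that
\begin{equation}\label{eqn:GTV}
  h_M([\psi])\ll\hhat_\psi\bigl(\operatorname{Crit}(\psi)\bigr)+1
\end{equation}
on a dense open subset of~$M_e^N$, where $\operatorname{Crit}(\psi)$ is the
critical set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:sharp} by conjugation. For
the lower bound, note that $h^*(\psi)\ll h_M([\psi])+1$ on a dense open
subset of~$M_e^N$, as one sees from a subvariety of $\End_e^N$ that is
dominant and generically finite over~$M_e^N$. Combining this
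with~\eqref{eqn:GTV} and Lemma~\ref{lem:generic}, we obtain a dense
invariant open set~$U$ of mildly ramified maps, and constants $c,c'>0$,
such that
\[
  \chat(\psi)\ge c\,h^*(\psi)-c'\qquad\text{for all $\psi\in U(\Qbar)$.}
\]
None of these depends on~$d$. If $\psi\in U(\Qbar)$ and
$\hhat_\f\ne\hhat_\psi$, then Theorem~\ref{thm:crit} with $\epsilon=c/2$
gives $h^*(\psi)\ll\dhat(\f,\psi)+1$. Choose~$f$ with
$h(\psi^f)\le h^*(\psi)+1$. By Theorem~\ref{thm:sharp},
\[
  h(\f^f)+h(\psi^f)\ll\dhat(\f^f,\psi^f)+h(\psi^f)+1\ll\dhat(\f,\psi)+1.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By Theorem~\ref{thm:main} the points $[\psi]\in M_e^N$ have bounded height
and bounded degree, so they are finite in number. Fix a
representative~$\psi_0$ of one of them. Its stabilizer is finite, so any
$f$ with $\psi^f=\psi_0$ has bounded degree over~$\QQ$. Then $\f^f$ has
bounded degree over~$\QQ$, and it has bounded height by
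Theorem~\ref{thm:sharp}. Northcott's theorem finishes the proof.
\end{proof}

We also obtain the size of the $\PGL$-invariant distance
$\dhat([\f],[\psi])=\inf_f\dhat(\f^f,\psi)$ of~\cite[\S4]{KS}.

\begin{corollary}
Let $\psi\in U(\Qbar)$, and suppose that no conjugate of~$\f$ has the same
canonical height as~$\psi$. Then, with constants depending only on $N,d,e$,
\[
  \dhat\bigl([\f],[\psi]\bigr)+1\asymp h^*(\f)+h^*(\psi)+1.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to each pair $(\f^f,\psi)$, and observe that
$\inf_fh^*(\f^f,\psi)=h^*(\f)+h^*(\psi)$.
\end{proof}

Some condition on~$\psi$ is needed in Theorem~\ref{thm:main}.

\begin{example}\label{ex:counter}
Let $N\ge2$, let $f$ multiply the coordinate~$x_N$ by~$2$, and put
\[
  \psi_b=[x_0^e+bx_0x_1^{e-1}:x_1^e:\cdots:x_N^e],\qquad\f_b=\psi_b^f.
\]
At each place, the Green function of~$\psi_b$ is the maximum of
$\log|x_N|_v$ and a function of the other coordinates. Since
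$\hhat_{\f_b}=\hhat_{\psi_b}\circ f$, we get
$|\hhat_{\f_b}-\hhat_{\psi_b}|\le\log2$, with equality at
$[0:1:\cdots:1]$. Thus $\dhat(\f_b,\psi_b)=\log2$ for all $b\in\Qbar$. On
the other hand, $b$ is an eigenvalue of the differential of~$\psi_b$ at the
fixed point $[0:1:0:\cdots:0]$. Such eigenvalues are conjugation invariant
and integral over the coordinate ring of~$\End_e^N$, so
$h(b)\ll h^*(\psi_b)+1$. Hence $h^*(\f_b,\psi_b)$ is unbounded.
\end{example}

We have not determined the largest possible~$U$, and our proof does not
make $c_1$ or~$c_2$ explicit. It also gives no uniform positive lower bound
for $\dhat(\f,\psi)$ when $\chat(\psi)$ is close to zero, which leaves the
following question.

\begin{question}
After shrinking~$U$, is there a constant $c=c(N,d,e)>0$ such that
$\dhat(\f,\psi)\ge c$ whenever $\psi\in U(\Qbar)$ and
$\hhat_\f\ne\hhat_\psi$?
\end{question}

\end{document}
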